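\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{remark}{Remark}
\newproof{proof}{Proof}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bz}{\mathbf z}

\journal{arXiv}

\begin{document}

\begin{frontmatter}

\title{A trace form proof of the partial classification of cuspidal simple modules for Virasoro-like algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathfrak A$ be the algebra of Laurent polynomials in two variables, and let $\mathfrak P$ be the Virasoro-like algebra, which acts on $\mathfrak A$ by Hamiltonian vector fields. A theorem of J.-J. Jiang and W.-Q. Lin says that every quasi-finite simple $(\mathfrak A,\mathfrak P)$-module is a Larsson-Shen module. In this paper, we give a short proof of it. The ``backward induction'' is replaced by three substitutions in the identity $\tr([x,y]w)=\tr([w,x]y)$, and the only other tools are textbook facts about finite-dimensional Lie algebras.
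\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{introduction}

Tensor fields on a manifold can be multiplied by functions and differentiated along vector fields, and the Leibniz rule ties the two operations together. It is natural to ask whether these features already characterize them. On a torus, Fourier expansion turns this into a question about graded modules. For the Lie algebra of all vector fields, S.E. Rao \cite{rao} showed that the quasi-finite simple modules with a compatible action of functions are the tensor modules of T.A. Larsson \cite{larsson} and G. Shen \cite{shen}. This result later became an ingredient of the classification by Y. Billig and V. Futorny \cite{billig-futorny}, in which no action of functions is assumed.

The same question can be asked for Hamiltonian vector fields. On the 2-dimensional torus it was answered by J.-J. Jiang and W.-Q. Lin \cite[Theorem 7]{jiang-lin}. The difficulty lies in showing that a certain matrix-valued function on $\mathbb Z^2$ is a quadratic polynomial. In this paper, we obtain that fact directly from the trace form, and so reprove their theorem in full.

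Section \ref{about} recalls the algebra and its modules, and compares our argument with earlier ones. In Section \ref{basic}, we pass to a single homogeneous component and collect the standard facts that are needed. Section \ref{trace-form} contains the new step. The classification theorem is stated and proven in Section \ref{main}.

We work over $\mathbb C$, and $\mathbb N$ is the set of nonnegative integers. Put $\Gamma=\mathbb Z^2$ and $\det(\br,\bs)=r_1s_2-r_2s_1$ for $\br,\bs\in\mathbb C^2$. The algebra $\mathfrak A=\mathbb C[z_1^{\pm1},z_2^{\pm1}]$ has the basis $\bz^\br=z_1^{r_1}z_2^{r_2}$, $\br\in\Gamma$, and the derivations $\partial_k=z_k\frac{\partial}{\partial z_k}$. We write $h,e,f$ for the basis of $\mathfrak{sl}_2$ with $[h,e]=2e$, $[h,f]=-2f$, $[e,f]=h$. The finite-dimensional simple $\mathfrak{sl}_2$-modules are the modules $V(\lambda)$ of highest weight $\lambda\in\mathbb N$ (see \cite[\S7.2]{humphreys}).

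\section{About Virasoro-like algebra}
\label{about}

The \emph{Virasoro-like algebra} $\mathfrak P$ is spanned by the vector fields
$$H(\br)=\bz^\br(r_1\partial_2-r_2\partial_1),\quad \br\in\Gamma.$$
They satisfy $H(\mathbf 0)=0$ and $[H(\br),H(\bs)]=\det(\br,\bs)H(\br+\bs)$. For $\alpha\in\mathbb C^2$ and $\lambda\in\mathbb N$, the \emph{Larsson-Shen module} $M^\alpha(\lambda)$ is the space $\mathfrak A\otimes V(\lambda)$. With the notation $|v,\bs\rangle=\bz^\bs\otimes v$, the actions on it are $\bz^\br|v,\bs\rangle=|v,\br+\bs\rangle$ and
\begin{equation}
\label{larsson-shen}
H(\br)|v,\bs\rangle=\left|\left\{\det(\br,\bs+\alpha)+r_1^2e-r_2^2f-r_1r_2h\right\}v,\,\br+\bs\right\rangle.
\end{equation}

Several proofs are known that these exhaust the quasi-finite simple $(\mathfrak A,\mathfrak P)$-modules. Each begins, as in \cite{rao}, with the operators $T(\br)=\bz^{-\br}H(\br)$ on one homogeneous component. Jiang and Lin \cite{jiang-lin} study the ideals spanned by the $k^\text{th}$-order differences of $T$. They use an infinite family of eigenvectors to make the differences of high order vanish, and then descend to the third order by induction. X. Guo and G. Liu \cite{guo-liu}, who also weaken the assumption on the action of $\mathfrak A$, work with a descending chain of ideals as well. Y. Billig and J. Talboom \cite{billig-talboom} combine the eigenvectors of \cite{jiang-lin} with interpolation and patching to show that $T$ is a polynomial away from the origin, and remove the terms of high degree afterwards. Their method also describes the indecomposable modules, and Talboom \cite{talboom} extended it to Hamiltonian vector fields on higher-dimensional tori. We do not reprove these further results.

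Our proof needs no chain of ideals, no eigenvectors, and no preliminary polynomial of unknown degree. We look at the scalar functions $\bs\mapsto\tr(T(\bs)T(\bt))$. Invariance of the trace makes each of them quadratic, and simplicity of the module ensures that they determine $T$. We have not found this argument in the literature. The steps before and after it are not new: the reduction in Section \ref{basic} comes from \cite{rao,jiang-lin}, and the comparison of coefficients in Section \ref{main} is the one used in \cite{billig,billig-talboom,talboom}. Both are carried out below in full.

\section{Definitions and basic results}
\label{basic}

A \emph{quasi-finite $(\mathfrak A,\mathfrak P)$-module} is a space $M=\oplus_{\bs\in\Gamma}M_\bs$, with all $M_\bs$ finite-dimensional, which is a module over both the unital associative algebra $\mathfrak A$ and the Lie algebra $\mathfrak P$. It is required that $\bz^\br$ and $H(\br)$ map $M_\bs$ into $M_{\br+\bs}$, and that
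$$[H(\br),\bz^\bs]=\det(\br,\bs)\bz^{\br+\bs}$$
on $M$. We call $M$ \emph{simple} if it is nonzero and has no graded submodules other than $0$ and $M$. This includes the case where $M$ is simple as an ungraded module.

From now on, let $M$ be quasi-finite and simple, and put $V=M_{\mathbf 0}$. Since $\bz^\bs$ is invertible, it maps $V$ bijectively onto $M_\bs$. In particular, $V\ne0$. Define
$$T(\br):=\bz^{-\br}H(\br)|_V\in\mathfrak{gl}(V),$$
so that $T(\mathbf 0)=0$. These operators determine $M$, because
\begin{equation}
\label{action}
H(\br)\,\bz^\bs v=\bz^{\br+\bs}\left\{\det(\br,\bs)+T(\br)\right\}v,\quad v\in V.
\end{equation}
In particular, $H(\br)H(\bs)v=\bz^{\br+\bs}\{\det(\br,\bs)+T(\br)\}T(\bs)v$. Inserting this into the bracket of $\mathfrak P$, we get
\begin{equation}
\label{bracket}
[T(\br),T(\bs)]=\det(\br,\bs)\left\{T(\br+\bs)-T(\br)-T(\bs)\right\}.
\end{equation}
Hence $\mathfrak T:=\operatorname{Span}\{T(\br)~|~\br\in\Gamma\}$ is a Lie subalgebra of $\mathfrak{gl}(V)$. If $W\subseteq V$ is $\mathfrak T$-invariant, then $\oplus_\bs\,\bz^\bs W$ is a graded submodule of $M$ by (\ref{action}). So $\mathfrak T$ acts irreducibly on $V$.

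We will use two classical facts about a Lie subalgebra $\mathfrak g\subseteq\mathfrak{gl}(V)$.
\begin{itemize}
\item[(a)] If $\tr(xy)=0$ for all $x,y\in\mathfrak g$, then $\mathfrak g$ is solvable (Cartan's criterion, \cite[\S4.3]{humphreys}).
\item[(b)] If $\mathfrak g$ acts irreducibly on $V$, then every solvable ideal of $\mathfrak g$ is central \cite[Proposition 19.1]{humphreys}, and so consists of scalars by Schur's Lemma.
\end{itemize}
They have the following well-known consequence.

\begin{lemma}
\label{nondegenerate}
The form $(x,y)\mapsto\tr(xy)$ is nondegenerate on $\mathfrak T$.
\end{lemma}

\begin{proof}
Since $\tr([x,y]w)=\tr([w,x]y)$, the kernel of the form is an ideal of $\mathfrak T$. It is solvable by (a), so each of its elements is a scalar $c$ by (b). Then $0=\tr(c\cdot c)=c^2\dim V$, and $c=0$. \qed
\end{proof}

\section{The trace form}
\label{trace-form}

For $\bs,\bt\in\Gamma$, put
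$$\beta_\bt(\bs):=\tr\left(T(\bs)T(\bt)\right).$$
Note that $\beta_\bt(\mathbf 0)=0$. By (\ref{bracket}), the identity
$$\tr\left([T(\br),T(\bs)]\,T(\bt)\right)=\tr\left([T(\bt),T(\br)]\,T(\bs)\right)$$
reads
\begin{equation}
\label{key}
\begin{split}
&\det(\br,\bs)\left\{\beta_\bt(\br+\bs)-\beta_\bt(\br)-\beta_\bt(\bs)\right\}\\
&\qquad\qquad=\det(\bt,\br)\left\{\beta_\bs(\bt+\br)-\beta_\bs(\bt)-\beta_\bs(\br)\right\}.
\end{split}
\end{equation}
We deduce from it that $\beta_\bt$ is linear in the direction of $\bt$, and at most quadratic in a transverse direction.

\begin{lemma}
\label{linear}
Let $\bp,\bq$ be a basis of $\Gamma$, and $\bt\in\mathbb Z\bp$. Then
$$\beta_\bt(\bs+m\bp)=\beta_\bt(\bs)+m\beta_\bt(\bp)\quad\text{for all }\bs\in\Gamma,~m\in\mathbb Z.$$
\end{lemma}

\begin{proof}
The right-hand side of (\ref{key}) vanishes whenever $\br\in\mathbb Z\bp$. Taking $\br=\bp$, we get $\beta_\bt(\bs+\bp)=\beta_\bt(\bs)+\beta_\bt(\bp)$ for all $\bs\notin\mathbb Z\bp$, and iteration proves the lemma for such $\bs$. Taking $\br=m\bp$ with $m\ne0$ and $\bs=\bq$, we then get
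$$\beta_\bt(m\bp)=\beta_\bt(\bq+m\bp)-\beta_\bt(\bq)=m\beta_\bt(\bp).$$
So $\beta_\bt$ is linear on $\mathbb Z\bp$, which settles the case $\bs\in\mathbb Z\bp$. \qed
\end{proof}

\begin{lemma}
\label{quadratic}
For every $\bt\in\Gamma$, the function $\beta_\bt(\bs)$ is a polynomial in $s_1,s_2$ of degree at most $2$.
\end{lemma}

\begin{proof}
Choose a basis $\bp,\bq$ of $\Gamma$ with $\det(\bp,\bq)=1$ and $\bt=k\bp$ for some $k\in\mathbb Z$. In (\ref{key}), take $\br=\bp+n\bq$ and $\bs=\bq$, where $n\in\mathbb Z$. Then $\det(\br,\bs)=1$ and $\det(\bt,\br)=kn$, so
\begin{align*}
&\beta_\bt(\bp+(n+1)\bq)-\beta_\bt(\bp+n\bq)-\beta_\bt(\bq)\\
&\qquad\qquad=kn\left\{\beta_\bq(\bt+\bp+n\bq)-\beta_\bq(\bt)-\beta_\bq(\bp+n\bq)\right\}.
\end{align*}
Lemma \ref{linear}, applied to $\beta_\bt$, lets us drop both summands $\bp$ on the left. Applied to $\beta_\bq$ and the basis $\bq,\bp$, it lets us drop both summands $n\bq$ on the right. What remains is
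$$\beta_\bt((n+1)\bq)-\beta_\bt(n\bq)=\beta_\bt(\bq)+n\gamma,$$
where $\gamma=k\{\beta_\bq(\bt+\bp)-\beta_\bq(\bt)-\beta_\bq(\bp)\}$ does not depend on $n$. Solving this recurrence from $\beta_\bt(\mathbf 0)=0$ in both directions, and using Lemma \ref{linear} once more, we obtain
$$\beta_\bt(m\bp+n\bq)=m\beta_\bt(\bp)+n\beta_\bt(\bq)+\frac{n(n-1)}{2}\,\gamma,\quad m,n\in\mathbb Z.$$
The coordinates $m,n$ of $\bs=m\bp+n\bq$ are linear functions of $s_1,s_2$, so the lemma follows. \qed
\end{proof}

\begin{corollary}
\label{t-quadratic}
The operator $T(\br)$ is a polynomial in $r_1,r_2$ of degree at most $2$, with coefficients in $\mathfrak T$.
\end{corollary}

\begin{proof}
Choose a basis $T(\bt_1),\dots,T(\bt_d)$ of $\mathfrak T$. By Lemma \ref{nondegenerate}, it has a dual basis $x_1,\dots,x_d$ with respect to the trace form. Then $T(\br)=\sum_i\beta_{\bt_i}(\br)\,x_i$, and Lemma \ref{quadratic} applies. \qed
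\end{proof}

\begin{remark}
The corollary fails without simplicity. In terms of $3\times3$ matrix units, put $T(\mathbf 0)=0$ and $T(\br)=r_1E_{12}+r_2E_{23}-E_{13}$ for $\br\ne\mathbf 0$. This satisfies (\ref{bracket}), but the trace form is zero and $T$ is not a polynomial. The example reflects the Heisenberg summand found in \cite{billig-talboom}. Since $\sum_j(-1)^j\binom kj T((j,0))=E_{13}$ for all $k\ge2$, it also shows that Lemma 4 in the arXiv text of \cite{jiang-lin} does not hold for all finite-dimensional modules, as it is stated there. Our proof makes no use of that lemma.
\end{remark}

\section{Proof of the main result}
\label{main}

By Corollary \ref{t-quadratic} and $T(\mathbf 0)=0$, there are operators $\tau_1,\tau_2,e,f,h$ on $V$ such that
\begin{equation}
\label{expansion}
T(\br)=r_1\tau_1+r_2\tau_2+r_1^2e-r_2^2f-r_1r_2h.
\end{equation}
Now (\ref{bracket}) becomes
\begin{equation}
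\label{coefficients}
[T(\br),T(\bs)]=(r_1s_2-r_2s_1)\left\{2r_1s_1e-2r_2s_2f-(r_1s_2+r_2s_1)h\right\}.
\end{equation}
This holds on all of $\mathbb Z^4$, so it is an identity of polynomials. The right-hand side has no terms of degree one in $\br$. Hence $\tau_1$ and $\tau_2$ commute with every $T(\bs)$, and they are scalars by Schur's Lemma. The coefficients of $r_1^2s_2^2$, $r_1r_2s_1^2$ and $r_1r_2s_2^2$ in (\ref{coefficients}) give, respectively,
$$[e,f]=h,\qquad [h,e]=2e,\qquad [h,f]=-2f.$$
Thus $V$ is an $\mathfrak{sl}_2$-module.

\begin{theorem}[Jiang-Lin]
\label{classification}
Every quasi-finite simple $(\mathfrak A,\mathfrak P)$-module $M=\oplus_{\bs\in\Gamma}M_\bs$ is isomorphic to $M^\alpha(\lambda)$ for some $\alpha\in\mathbb C^2$ and $\lambda\in\mathbb N$.
\end{theorem}

\begin{proof}
By (\ref{expansion}), every $\mathfrak{sl}_2$-submodule of $V=M_{\mathbf 0}$ is $\mathfrak T$-invariant. So $V$ is a simple $\mathfrak{sl}_2$-module, and we may identify it with some $V(\lambda)$. Put $\alpha=(-\tau_2,\tau_1)$, so that $r_1\tau_1+r_2\tau_2=\det(\br,\alpha)$. The map $|v,\bs\rangle\mapsto\bz^\bs v$ is an isomorphism of graded $\mathfrak A$-modules from $M^\alpha(\lambda)$ onto $M$. Substituting (\ref{expansion}) into (\ref{action}) and comparing with (\ref{larsson-shen}), we see that it also commutes with every $H(\br)$. \qed
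\end{proof}

\begin{thebibliography}{99}

\bibitem{billig}
Y. Billig, Jet modules, Canad. J. Math. 59 (2007) 712--729.

\bibitem{billig-futorny}
Y. Billig, V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, J. Reine Angew. Math. 720 (2016) 199--216.

\bibitem{billig-talboom}
Y. Billig, J. Talboom, Classification of category $\mathcal J$ modules for divergence zero vector fields on a torus, arXiv:1607.07067.

\bibitem{guo-liu}
X. Guo, G. Liu, Jet modules for the centerless Virasoro-like algebra, J. Algebra Appl. 18 (2019) 1950002; arXiv:1611.02034.

\bibitem{humphreys}
J.E. Humphreys, Introduction to Lie Algebras and Representation Theory, Graduate Texts in Mathematics 9, Springer, New York, 1972.

\bibitem{jiang-lin}
J.-J. Jiang, W.-Q. Lin, Partial classification of cuspidal simple modules for Virasoro-like algebra, arXiv:1508.05743.

\bibitem{larsson}
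T.A. Larsson, Conformal fields: a class of representations of $\operatorname{Vect}(N)$, Internat. J. Modern Phys. A 7 (1992) 6493--6508.

\bibitem{rao}
S. Eswara Rao, Partial classification of modules for Lie algebra of diffeomorphisms of $d$-dimensional torus, J. Math. Phys. 45 (2004) 3322--3333.

\bibitem{shen}
G. Shen, Graded modules of graded Lie algebras of Cartan type (I), Sci. Sinica Ser. A 29 (1986) 570--581.

\bibitem{talboom}
J. Talboom, Category $\mathcal J$ modules for Hamiltonian vector fields on a torus, arXiv:1610.09544.

\end{thebibliography}

\end{document}
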